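# A short proof of Primc's crystal partition identity by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primc used perfect crystals and the Weyl–Kac character formula to prove that certain nine-coloured partitions are equinumerous with ordinary partitions. We give a short, self-contained proof. It counts in two ways the uncoloured partitions in which only multiples of 3 may repeat, weighted by the sum of their odd-indexed parts. The same argument proves the $n^2$-coloured refinement of Dousse and Konan.

## 1. Introduction

### The theorem

A *part* $m_\alpha$ is a positive integer $m$ with a colour $\alpha\in\{1,\dots,9\}$. (Primc writes it as $(-m)_\alpha$.) For $\alpha=1,\dots,9$, its *degree* $|m_\alpha|$ is respectively

$$3m-2,\quad 3m-1,\quad 3m-1,\quad 3m,\quad 3m,\quad 3m,\quad 3m+1,\quad 3m+1,\quad 3m+2 .$$

Let

$$
E=\begin{pmatrix}
2&2&2&1&2&2&2&2&2\\
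1&2&1&1&2&1&2&2&2\\
1&1&2&1&1&2&2&2&2\\
1&1&1&0&1&1&1&1&1\\
0&0&1&1&0&1&1&2&2\\
0&1&0&1&1&0&2&1&2\\
0&1&0&1&1&0&2&1&2\\
0&0&1&1&0&1&1&2&2\\
0&0&0&1&0&0&1&1&2
\end{pmatrix}.
$$

The *forbidden pairs* are

- $\{m_\alpha,m_\beta\}$ with $E_{\alpha\beta}E_{\beta\alpha}\ge1$, where $\alpha=\beta$ is allowed;
- $\{(m+1)_\alpha,m_\beta\}$ with $E_{\alpha\beta}=2$.

Let $\mathcal P$ be the set of finite multisets of parts that contain no forbidden pair. The degree $|\pi|$ of $\pi\in\mathcal P$ is the sum of the degrees of its parts.

**Theorem 1** (Primc [P, Theorem 2.1]).
$$\sum_{\pi\in\mathcal P}q^{|\pi|}=\prod_{r\ge1}\frac1{1-q^r}.$$

### Previous proofs

Primc identifies $E$ as the energy function of a perfect $A_2^{(1)}$-crystal. He then applies the crystal character formula of Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki [KMN] and the principally specialised Weyl–Kac formula. Recent work on other affine types, such as [H], also goes through crystals and characters.

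The only proof I know that avoids representation theory is due to Dousse and Konan [DK]. They found a closed formula for $E$, extended it to $n^2$ colours, and proved a refinement that keeps track of colours (Theorem 2 below). Their proof is elementary but long. It reduces each colour sequence to a "kernel", classifies the ways of inserting colours into a kernel, and compares the resulting generating functions with those of coloured Frobenius partitions.

The four-coloured analogue, which Primc posed as a question, was proved by Dousse and Lovejoy [DL]. Dousse [D] then related it bijectively to Capparelli's identity. Neither paper treats nine colours.

### What is new

The identities in this paper are known; the contribution is the proof. Its key observation (Lemma 1) is that Primc's difference condition says only that an integer of a prescribed residue fits between the degrees of two parts. Writing these integers down makes the colours redundant and leaves an ordinary partition. A double count then reduces Theorem 1 to Schmidt's theorem, whose one-paragraph proof we include.

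The proof uses no representation theory, recurrences, $q$-binomial identities or classification of colour sequences, and it assumes no result from the references. It is complete in Section 2. Section 3 shows that it also gives the Dousse–Konan refinement for every $n$.

### Borrowed ideas

Formula (1) below is the Dousse–Konan formula, and Step 4 is Mork's proof [M] of Schmidt's theorem [S]. Partitions in which only multiples of $n$ repeat, and the trade between large gaps and multiples of $n$, occur in the Andrews–Olsson identity [AO] and in Bessenrodt's proof of it [B]. I was led to them by the resemblance of (1) to the inequalities defining Mullineux symbols (see [BO]). Removing blocks of equal parts is a standard device for Schmidt-type weights; see for example [W].

## 2. Proof of Theorem 1

Congruences in this section are modulo 3. For integers $x,y$, write

$$x\rhd y\qquad\text{if}\qquad x>y\quad\text{or}\quad x=y\equiv0 .$$

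This relation persists if we increase $x$, decrease $y$, or add the same multiple of 3 to both.

### Step 1. The meaning of the matrix

Rename the colours as pairs $(i,k)\in\{0,1,2\}^2$ according to the table below. Then
$$|m_{(i,k)}|=3m+k-i .$$
For $\alpha=(i,k)$ and $\beta=(i',k')$ we have

$$
E_{\alpha\beta}=u+v,\qquad
u=\begin{cases}0&\text{if } i<i'\text{ or } i=k=i',\\ 1&\text{otherwise,}\end{cases}
\qquad
v=\begin{cases}0&\text{if } k>k'\text{ or } k=i'=k',\\ 1&\text{otherwise.}\end{cases}
\tag{1}
$$

The table verifies this. Each string lists the values for $\beta=1,\dots,9$.

| $\alpha$ | $(i,k)$ | $u$ | $v$ | $u+v$ |
|---|---|---|---|---|
| 1 | (2,0) | 111111111 | 111011111 | 222122222 |
| 2 | (2,1) | 111111111 | 010010111 | 121121222 |
| 3 | (1,0) | 001101111 | 111011111 | 112112222 |
| 4 | (0,0) | 000000000 | 111011111 | 111011111 |
| 5 | (2,2) | 001101111 | 000000011 | 001101122 |
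| 6 | (1,1) | 000100101 | 010010111 | 010110212 |
| 7 | (0,1) | 000100101 | 010010111 | 010110212 |
| 8 | (1,2) | 001101111 | 000000011 | 001101122 |
| 9 | (0,2) | 000100101 | 000000011 | 000100112 |

Consider coloured integers $p=m_\alpha$ and $p'=m'_\beta$, now with any $m,m'\in\mathbb Z$. Write $p\succeq p'$ if $m-m'\ge E_{\alpha\beta}$. A *separator* of $(p,p')$ is an integer $b$ such that
$$|p|\rhd b\rhd|p'|\qquad\text{and}\qquad b\equiv k-i' .$$

**Lemma 1.** *We have $p\succeq p'$ if and only if $(p,p')$ has a separator. The relation $\succeq$ is transitive and antisymmetric.*

*Proof.* Put $b=3t+k-i'$. Then $|p|-b=3(m-t)+(i'-i)$, with $|i'-i|<3$. So $|p|\rhd b$ holds if $m>t$, fails if $m<t$, and for $m=t$ holds exactly when $u=0$. In short, $|p|\rhd b$ means $m-t\ge u$. In the same way, $b\rhd|p'|$ means $t-m'\ge v$. An integer $t$ with both properties exists exactly when $m-m'\ge u+v$.

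Suppose that $b$ separates $(p,p')$ and $b'$ separates $(p',p'')$, where $p''$ has colour $(i'',k'')$. Then $b+b'-|p'|$ lies in the interval $[b',b]$ and is congruent to $k-i''$. Hence it separates $(p,p'')$, which proves transitivity.

If $p\succeq p'\succeq p$, then a separator $b$ of $(p,p')$ satisfies $|p|=b=|p'|\equiv0$. Thus $i=k=i'=k'$, and $p=p'$. ∎

Since $E$ has entries in $\{0,1,2\}$, a pair $\{p,p'\}$ of parts is forbidden exactly when neither $p\succeq p'$ nor $p'\succeq p$. By Lemma 1, a multiset of parts therefore lies in $\mathcal P$ if and only if it can be listed as $p_1\succeq\dots\succeq p_s$, and this listing is unique.

Let $o=0_{(0,0)}$, which has degree 0. By column 4 of $E$, we have $m_\alpha\succeq o$ exactly when $m\ge1$ or $m_\alpha=o$. Padding with copies of $o$ thus identifies $\mathcal P$ with the set of *chains*
$$p_1\succeq p_2\succeq p_3\succeq\cdots,\qquad p_j=o\text{ for all large } j .$$

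### Step 2. Removing the colours

Let $\mathcal S$ be the set of integer sequences
$$a_1\rhd b_1\rhd a_2\rhd b_2\rhd\cdots$$
that are eventually zero. These are the ordinary partitions in which only multiples of 3 may repeat, padded with zeros. The *weight* of such a sequence is $a_1+a_2+\cdots$. Call the sequence *reduced* if there is no $j$ with $b_j-3\rhd a_{j+1}$.

**Lemma 2.** *There is a bijection from $\mathcal P$ to the reduced elements of $\mathcal S$ that takes degree to weight.*

*Proof.* Given a chain, let $a_j=|p_j|$ and let $b_j$ be the least separator of $(p_j,p_{j+1})$. A separator $b_j$ is least exactly when $b_j-3\rhd a_{j+1}$ fails. So we obtain a reduced element of $\mathcal S$.

Conversely, for any element of $\mathcal S$, the congruences
$$a_j\equiv k_j-i_j,\qquad b_j\equiv k_j-i_{j+1}\qquad(j\ge1)\tag{2}$$
have exactly one eventually zero solution $i_1,k_1,i_2,k_2,\ldots\in\{0,1,2\}$, found by solving from right to left. Let $p_j$ be the coloured integer with colour $(i_j,k_j)$ and degree $a_j$. By Lemma 1, $(p_j)$ is a chain, and it is the only chain with degrees $a_j$ for which the $b_j$ are separators. If the sequence is reduced, they are the least separators. ∎

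### Step 3. Counting $\mathcal S$ in two ways

Let $P(q)$ be the left side of Theorem 1. Let $S(q)$ count $\mathcal S$ by weight, and let $D(q)$ count by weight the elements of $\mathcal S$ whose positive terms are distinct.

*First count: shrink the gaps.* Consider the move that adds 3 to each of $a_1,b_1,\dots,a_j,b_j$. It adds $3j$ to the weight. It changes no residue, and it changes no gap between consecutive terms except $b_j-a_{j+1}$, which grows by 3.

Hence every element of $\mathcal S$ arises in exactly one way from a reduced element by making the $j$th move $e_j\ge0$ times for each $j$, with almost all $e_j$ zero. Explicitly, $e_j$ is the largest integer with $b_j-3e_j\rhd a_{j+1}$. By Lemma 2,
$$S(q)=P(q)\prod_{j\ge1}\frac1{1-q^{3j}} .$$

*Second count: delete equal pairs.* Consider the move that inserts two adjacent terms equal to $3j$ at their place in the decreasing order. One of them has an odd position and the other an even position, and every other term keeps the parity of its position. So this move also adds $3j$ to the weight.

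Every element of $\mathcal S$ arises in exactly one way from an element with distinct positive terms by inserting some number of such pairs for each $j\ge1$. Hence
$$S(q)=D(q)\prod_{j\ge1}\frac1{1-q^{3j}} .$$

Comparing the two counts gives $P(q)=D(q)$.

### Step 4. Schmidt's theorem

It remains to show that $D(q)$ is the generating function of all partitions.

Take a Young diagram with $d$ cells on its main diagonal. For $j\le d$, let $x_j$ count the cells of row $j$ on or to the right of the diagonal, and let $y_j$ count the cells of column $j$ strictly below it. These Frobenius coordinates identify the partitions of $N$ with the pairs of integer sequences
$$x_1>\dots>x_d>0,\qquad y_1>\dots>y_d\ge0,\qquad \sum_j(x_j+y_j)=N .$$
Put $x_{d+1}=0$ and
$$a_j=x_j+y_j,\qquad b_j=y_j+x_{j+1}\qquad(1\le j\le d).\tag{3}$$
This change of variables is invertible over $\mathbb Z$: solve successively for $y_d,x_d,y_{d-1},\dots,x_1$. Moreover
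$$a_j-b_j=x_j-x_{j+1},\qquad b_j-a_{j+1}=y_j-y_{j+1}\quad(j<d),\qquad b_d=y_d .$$
So the conditions above become
$$a_1>b_1>\dots>a_d>b_d\ge0,\qquad \sum_j a_j=N .$$
As $d$ varies, these are exactly the sequences of weight $N$ counted by $D(q)$. Therefore
$$P(q)=D(q)=\prod_{r\ge1}\frac1{1-q^r},$$
and Theorem 1 is proved. ∎

**Example.** Omitting zeros, the elements of $\mathcal S$ of weight 4 are
$$(4),\quad(4,1),\quad(4,2),\quad(3,2,1),\quad(3,3,1),\quad(4,3).$$
The first five are reduced. They correspond, in order, to the five elements $2_1$, $1_7$, $1_8$, $1_6\,1_1$, $1_5\,1_1$ of $\mathcal P$ of degree 4. The five sequences other than $(3,3,1)$ have distinct terms, and they correspond to the five partitions of 4.

## 3. The refinement with $n^2$ colours

Fix $n\ge1$, take the colours $(i,k)\in\{0,\dots,n-1\}^2$, and define $E$ by (1). Let $\mathcal P_n$ be the set of finite sequences $p_1\succeq\dots\succeq p_s$ of coloured positive integers. Give $m_{(i,k)}$ the monomial $q^mz_k/z_i$, and let $\operatorname{wt}(\pi)$ be the product of the monomials of the parts of $\pi$.

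**Theorem 2** (Dousse–Konan [DK, Theorem 1.27]).
$$\sum_{\pi\in\mathcal P_n}\operatorname{wt}(\pi)=[t^0]\prod_{i=0}^{n-1}\prod_{r\ge1}\bigl(1+t\,z_i^{-1}q^{r}\bigr)\bigl(1+t^{-1}z_i\,q^{r-1}\bigr),$$
*where $[t^0]$ denotes the constant term in $t$.*

*Proof.* Formula (1) gives $E_{\alpha,(0,0)}=1$ for $\alpha\ne(0,0)$ and $E_{(0,0),(0,0)}=0$. Hence the arguments of Steps 1–4 apply with 3 replaced by $n$.

Substitute $q=Q^n$ and $z_i=Q^iw_i$; this sends distinct monomials to distinct monomials. A part $p=m_{(i,k)}$ now has the monomial $Q^{|p|}w_k/w_i$, where $|p|=nm+k-i$. Accordingly, give each element of $\mathcal S$ the monomial
$$Q^{a_1+a_2+\cdots}\,W,\qquad W=\prod_j w_{k_j}/w_{i_j},$$
with the labels $i_j,k_j$ determined by (2) modulo $n$. The bijection of Lemma 2 preserves monomials.

Both moves of Step 3 preserve $W$. The first changes no residue, and hence no label. For the second, interleave labels and terms as
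$$i_1,\ a_1,\ k_1,\ b_1,\ i_2,\ a_2,\ k_2,\ b_2,\ \dots$$
By (2), the two labels next to a multiple of $n$ are equal. So a pair of equal terms sits in a block $\ell,\,nj,\,\ell,\,nj,\,\ell$. Replacing this block by the single label $\ell$ gives the labelling of the sequence with the pair deleted. This removes one $i$-label and one $k$-label, both equal to $\ell$, so $W$ is unchanged.

Step 3 now shows, after cancelling $\prod_j(1-Q^{nj})^{-1}$, that the left side of the theorem is the sum of the monomials of the elements of $\mathcal S$ with distinct positive terms.

For such an element, (2) and (3) give $i_j\equiv-x_j$ and $k_j\equiv y_j\pmod n$. A coordinate $x_j=nr-i$ therefore contributes $Q^{x_j}/w_i=q^r/z_i$, and a coordinate $y_j=n(r-1)+k$ contributes $Q^{y_j}w_k=q^{r-1}z_k$. The $x_j$ form an arbitrary finite set of positive integers, and the $y_j$ form an arbitrary set of nonnegative integers of the same size. The constant term in the theorem counts exactly these pairs of sets. ∎
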